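\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ybar{\overline{Y}}
\newcommand\sa{\mathsf a}
\newcommand\sbb{\mathsf b}
\newcommand\scc{\mathsf c}
\newcommand\spp{\mathsf p}
\newcommand\sq{\mathsf q}
\newcommand\sh{\mathsf h}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The $E_7$ pezzotope]{The $E_7$ pezzotope and moduli of real del Pezzo surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y(3,7)$ be the moduli space of marked del Pezzo surfaces of degree two. We show that the closure of each of its real components is homeomorphic, face by face, to an explicit simple convex $6$-polytope with $34$ facets, obtained by truncating a hyperbolic Coxeter polytope. We also show that each component is a positive geometry, and compute its canonical form. This solves a problem and proves a conjecture of Early, Geiger, Panizzut, Sturmfels and Yun. We disprove their conjecture that the associated $u$-equations define a perfect binary geometry, and find the corrected equations that hold on the moduli space.
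\end{abstract}
\maketitle

\section{Introduction}

This paper determines the shape of the real components of the moduli space $Y=Y(3,7)$ of marked del Pezzo surfaces of degree two. There are $60480$ components, and the Weyl group $W(E_7)$ permutes them transitively \cite{Se,EGPSY}. Early, Geiger, Panizzut, Sturmfels and Yun \cite{EGPSY} call the closure of a component the \emph{$E_7$ pezzotope}. They left open whether it is a convex polytope, conjectured that it is a positive geometry, and conjectured that it underlies a perfect binary geometry. We prove that the first two statements are true and that the third is false.

We need some notation to state the results. The points of $Y$ are the projective classes of ordered $7$-tuples in $\C P^2$ with no three points on a line and no six on a conic. Each class is represented by the columns of a unique matrix
\begin{equation}\label{eq-matrix}
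\begin{pmatrix}
1&0&0&1&z_1&-r_2&1\\
0&1&0&1&1&z_2&-r_3\\
0&0&1&1&-r_1&1&z_3
\end{pmatrix}.
\end{equation}
Subscripts of $z$ and $r$ are read modulo $3$. Put
\[
f_j=r_jr_{j+1}-z_j,\qquad
\delta=1+z_1z_2z_3+z_1r_3+z_2r_1+z_3r_2-r_1r_2r_3 ,
\]
and
\[
R=\{(z,r)\in\R^6:\ 0<z_j<1,\ r_j>0,\ f_j>0\text{ for all }j,\text{ and }\delta>0\}.
\]
We will see that $R$ is a component of $Y(\R)$, so it is the only one that we need to study. We write $\Ybar$ for the normal crossing compactification of $Y$ studied by Sekiguchi and by Hacking, Keel and Tevelev \cite{HKT}, and $\overline R$ for the closure of $R$ in $\Ybar(\R)$.

\begin{theorem}\label{thm-polytope}
Let $\R^6$ have coordinates $\xi_{ij}=\xi_{ji}$, indexed by the edges of a tetrahedron. Let $\Pi$ be defined by the following $34$ inequalities, in which $\{i,j,k,l\}=\{1,2,3,4\}$:
\begin{gather*}
0\le\xi_{ij}\le55,\qquad \xi_{ij}+\xi_{ik}\le59,\qquad \xi_{ij}+\xi_{kl}\le60,\\
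\xi_{ij}+\xi_{ik}+\xi_{il}\le60,\qquad \xi_{ik}+\xi_{il}+\xi_{jk}+\xi_{jl}\le115 .
\end{gather*}
Then $\Pi$ is a simple polytope with $34$ facets, and there is a homeomorphism $\overline R\to\Pi$ carrying faces onto faces.
\end{theorem}

In \cite{EGPSY} the $f$-vector $(579,1737,2000,1105,297,34)$ of the pezzotope was found, and its dual simplicial complex $\Delta$ was verified to be a homology sphere. The convex realization is new.

Positive geometries were introduced by Arkani-Hamed, Bai and Lam \cite{ABL}; we recall the definition in section~\ref{sec-form}.

\begin{theorem}\label{thm-positive}
The pair $(\Ybar,\overline R)$ is a positive geometry. Its canonical form is
\[
\Omega=\Bigl(\frac1\delta+\frac{r_1r_2r_3+z_1z_2z_3}{f_1f_2f_3}\Bigr)
\bigwedge_{j=1}^3\frac{dz_j\wedge dr_j}{z_j(1-z_j)} .
\]
\end{theorem}

Write $V$ for the vertex set of $\Delta$, and $\Xi\nsim\Theta$ if $\Xi,\Theta\in V$ are distinct and not joined by an edge. The \emph{perfect $u$-equations} of $\Delta$ are
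\begin{equation}\label{eq-perfect}
u_\Theta+\prod_{\Xi\nsim\Theta}u_\Xi=1\qquad(\Theta\in V).
\end{equation}
Each maximal simplex $\sigma$ of $\Delta$ gives a solution, with $u_\Theta=0$ for $\Theta\in\sigma$ and $u_\Theta=1$ otherwise. We call these solutions \emph{corners}. The conjecture stated before Theorem~9.4 of \cite{EGPSY} is that \eqref{eq-perfect} defines a binary geometry \cite{AHLT,Lam}. Part of that assertion is that the solution set in $\C^{34}$ is irreducible of dimension~$6$.

\begin{theorem}\label{thm-binary}
The solution set of \eqref{eq-perfect} has dimension at most $5$ at every corner. In particular it is not a binary geometry.
\end{theorem}

We do not determine the components of the solution set that miss the corners. So we do not decide the weaker conjecture, also made in \cite{EGPSY}, that the solutions in $(\C^*)^{34}$ form a set of dimension~$6$. There are $34$ cross-ratios on $Y$ that almost satisfy \eqref{eq-perfect}. Their true equations, given in theorem~\ref{thm-equations}, have a few exponents equal to $2$, and four of them have an extra term. In section~\ref{sec-binary} we show that the extra term cannot be avoided.

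\medskip
The polytope $\Pi$ comes from hyperbolic geometry. Using Kond\=o's period map \cite{Ko}, Heckman and Rieken \cite{HR} described the moduli of real plane quartics with four ovals by a Coxeter polytope in $H^6$ with $13$ walls. We cut off its $9$ cusps and then its $12$ ridges of angle $\pi/4$. Section~\ref{sec-polytope} checks directly that the result has the right combinatorics, so the proof does not depend on the period map. The comparison with $\overline R$ occupies sections~\ref{sec-cross} and~\ref{sec-faces}, and rests on the toric description of $\Ybar$ in \cite{HKT}.

The description of real components by diagrams of roots goes back to Sekiguchi and Yoshida \cite{SY} for six points and to Sekiguchi \cite{Se} for seven. The $34$ root subsystems that index the facets appear in \cite{HKT}. For cubic surfaces, the analogues of theorems~\ref{thm-polytope} and~\ref{thm-positive} are in \cite{EGPSY}, and Sturmfels and Telen \cite{ST} develop that case further. Our treatment of canonical forms as duals of homology classes follows Brown and Dupont \cite{BD}. The region $R$ is also the realization space of an oriented matroid. Cachazo, Early and Zhang \cite{CEZ} proposed integrands for such spaces, and Kuhrs and Lisitsyn \cite{KL} study their Hodge-theoretic canonical forms on the Grassmannian. What theorem~\ref{thm-positive} adds to those works is the recursive structure on all the faces of $\overline R$.

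\section{The compactified moduli space}
\label{sec-HKT}

This section collects the results of \cite{HKT} that we use. They are stated in \S1 of that paper.

\subsection{Units}
Sending $(\tau_1,\dots,\tau_7)$ to the points $(1:\tau_i:\tau_i^3)$ defines a dominant rational map $\C^7\dashrightarrow Y$. The $3\times3$ minor with columns $i,j,k$ pulls back to
\[
[ijk]:=\tau_i+\tau_j+\tau_k
\]
times a product of differences $\tau_a-\tau_b$. The determinant expressing that six points lie on a conic pulls back to the sum of their six parameters, times a product of differences. These $21+35+7$ linear forms are the positive roots of a root system $E_7$. Two roots $[ijk]$ are orthogonal just if their triples share exactly one index.

Pullback identifies the group of units on $Y$, modulo constants, with the lattice
\[
M=\Bigl\{\,\prod_{\alpha>0}\alpha^{n_\alpha}:\ n_\alpha\in\Z,\ \sum n_\alpha\alpha^2=0\Bigr\}
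\]
of rank $63-28=35$. A root subsystem $\Theta$ defines the linear function $\psi_\Theta=\sum_{\alpha\in\Theta,\,\alpha>0}n_\alpha$ on $M$.

\subsection{The boundary}
Consider the subsystems of types $A_1$, $A_2$, $A_3\times A_3$ and $A_7$. Call two of them \emph{compatible} if they are orthogonal or one contains the other. A \emph{simplex} is a set of pairwise compatible subsystems, other than a set of seven $A_1$'s.

\begin{theorem}[{\cite{HKT}}]\label{thm-HKT}
As $\sigma$ varies over the simplices, the cones spanned by $\{\psi_\Theta:\Theta\in\sigma\}$ form a smooth fan. The variety $Y$ is closed in the torus with character group $M$, and its closure $\Ybar$ in the toric variety of this fan is smooth and projective. It meets every torus orbit, and does so transversely. The action of $W(E_7)$ extends to $\Ybar$. \qed
\end{theorem}

All of this is defined over $\R$. We write $D_\Theta$ for the boundary divisor corresponding to $\Theta$, and $\ord_\Theta$ for the order of vanishing along it. On $M$, the function $\ord_\Theta$ is the primitive positive multiple of $\psi_\Theta$. We write $S_\sigma$ for the set of points lying on exactly those $D_\Theta$ with $\Theta\in\sigma$. It is a nonempty closed subvariety of a torus orbit, of pure dimension $6-|\sigma|$.

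\section{The tetrahedral diagram}
\label{sec-diagram}

In this section we describe the complex $\Delta$ in coordinates that display its $S_4$ symmetry.

\subsection{Roots}
The seven roots
\begin{gather*}
y=-[123],\qquad x_{12}=[146],\quad x_{23}=[247],\quad x_{31}=[345],\\
x_{41}=[256],\quad x_{42}=[367],\quad x_{43}=[157]
\end{gather*}
are mutually orthogonal. Put $x_{ji}=-x_{ij}$. For $\{i,j,k,l\}=\{1,2,3,4\}$ define
\begin{gather*}
v_i=\tfrac12(y+x_{ij}+x_{ik}+x_{il}),\qquad v_i^*=y-v_i,\\
v_i^j=v_i-x_{ij},\qquad v_i^{jk}=v_i-x_{ij}-x_{ik},\\
s_{ij}=\tfrac12(x_{ik}+x_{il}+x_{jk}+x_{jl}),\qquad
o_{ij}=\pm\tfrac12(x_{ik}-x_{il}-x_{jk}+x_{jl}),\\
d_{ij}=\tfrac12(x_{ik}+x_{il}-x_{jk}-x_{jl})=v_i-x_{ij}-v_j,\qquad d_{ij}^k=d_{ij}-x_{ik}.
\end{gather*}
Then $v_1=-[235]$, $v_2=-[136]$, $v_3=-[127]$ and $v_4=[567]$. The other vectors are obtained from these by reflections, so they too are roots. Together with $y$ and the $x_{ij}$ they give all $63$ roots up to sign. Note that
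\begin{equation}\label{eq-d}
d_{ij}^k=-d_{lk}^j .
\end{equation}
The group $S_4$ acts on the root system by fixing $y$ and permuting the subscripts of the $x_{ij}$. \emph{From now on, a table or formula written for particular tetrahedral subscripts includes its images under $S_4$.}

\subsection{Subsystems}
The \emph{nodes} are the ten roots $v_i$ and $x_{ij}$, taken up to sign. Join two nodes if they are not orthogonal. Then $x_{ij}$ is joined to $v_i$ and $v_j$, and there are no other edges. So the diagram is the $1$-skeleton of a tetrahedron with every edge bisected. Let $V$ consist of the $34$ subsystems generated by the subdiagrams in table~\ref{tab-subsystems}.

\begin{table}[ht]
\begin{tabular}{llcc}
name&nodes&type&number\\ \hline
$\sa_1$&$v_1$&$A_1$&4\\
$\sbb_{12}$&$x_{12}$&$A_1$&6\\
$\scc_{12}$&$v_1,x_{12}$&$A_2$&12\\
$\spp_{12}=\spp_{34}$&$v_1,x_{12},v_2$ and $v_3,x_{34},v_4$&$A_3\times A_3$&3\\
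$\sq_{12}$&$x_{13},v_1,x_{14}$ and $x_{23},v_2,x_{24}$&$A_3\times A_3$&6\\
$\sh_{12}=\sh_{34}$&all but $x_{12}$ and $x_{34}$&$A_7$&3\\ \hline
\end{tabular}
\medskip
\caption{The set $V$. Only the subscripts of $\scc$ are ordered.}
\label{tab-subsystems}
\end{table}

The diagram of $\sh_{12}$ is an $8$-cycle, and it generates an $A_7$ by \eqref{eq-d}. The roots of each member of $V$ are the signed sums along the paths of at most four nodes in its diagram. This gives table~\ref{tab-membership}. The roots $y$, $v_i^*$, $s_{ij}$ and $o_{ij}$ lie in no member of $V$.

\begin{table}[ht]
\begin{tabular}{cl}
root&members of $V$ containing it\\ \hline
$v_1$&$\sa_1$;\ \ $\scc_{12},\scc_{13},\scc_{14}$;\ \ every $\spp$;\ \ $\sq_{12},\sq_{13},\sq_{14}$;\ \ every $\sh$\\
$x_{12}$&$\sbb_{12}$;\ \ $\scc_{12},\scc_{21}$;\ \ $\spp_{12}$;\ \ $\sq_{13},\sq_{14},\sq_{23},\sq_{24}$;\ \ $\sh_{13},\sh_{14}$\\
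$v_1^2$&$\scc_{12}$;\ \ $\spp_{12}$;\ \ $\sq_{13},\sq_{14}$;\ \ $\sh_{13},\sh_{14}$\\
$v_1^{34}$&$\sq_{12}$;\ \ $\sh_{12}$\\
$d_{12}$&$\spp_{12}$;\ \ $\sh_{13},\sh_{14}$\\
$d_{12}^3$&$\sh_{14}$\\ \hline
\end{tabular}
\medskip
\caption{Incidences between roots and subsystems.}
\label{tab-membership}
\end{table}

Two members of $V$ are compatible just if their diagrams are nested, or are disjoint and not joined by an edge. At most six nodes are mutually orthogonal, so every pairwise compatible subset of $V$ is a simplex. These simplices form the complex $\Delta$. We identify the nodes with the members $\sa_i$ and $\sbb_{ij}$ of $V$.

\subsection{Links}
Let $K_n$ be the complex of sets of noncrossing diagonals of an $n$-gon. It is the $(n-4)$-sphere dual to the associahedron. Its vertices can also be viewed as the proper subpaths of a path with $n-2$ nodes, with the compatibility rule just given.

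\begin{lemma}\label{lem-links}
The link in $\Delta$ of $\sh_{12}$ is $K_8$, that of $\scc_{12}$ is the join $K_4*K_7$, and those of $\spp_{12}$ and $\sq_{12}$ are $K_4*K_5*K_5$. Every simplex of $\Delta$ has at most six members. The only maximal simplex consisting of nodes is $\sigma_0=\{\sbb_{ij}\}$.
\end{lemma}

\begin{proof}
Regard the nodes of $\sh_{12}$ as the vertices of an octagon. Its link consists of the $8$ nodes, the $8$ adjacent pairs and the $4$ pairs of opposite three-node paths. These are the sets of vertices cut off by the $20$ diagonals, and compatibility means not crossing.

The link of $\spp_{12}$ or $\sq_{12}$ consists of the proper subpaths of its two paths, together with $\{\sh_{13},\sh_{14}\}$ or $\{\sh_{12},\sbb_{34}\}$ respectively.

The nodes orthogonal to $\scc_{12}$ form the path $x_{23},v_3,x_{34},v_4,x_{24}$. The link of $\scc_{12}$ consists of $\{\sa_1,\sbb_{12}\}$, the nine subpaths with one or two nodes, and $\sq_{13},\spp_{12},\sq_{14},\sh_{13},\sh_{14}$. The last five meet the path in its five subpaths with three or four nodes, and this correspondence preserves compatibility.

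All these links have dimension $4$, which proves the second assertion. Finally, a simplex of nodes that contains $\sa_1$ and no other $\sa_i$ can be enlarged by $\scc_{12}$, and one that contains $\sa_1$ and $\sa_2$ can be enlarged by $\spp_{12}$.
\end{proof}

\section{The polytope}
\label{sec-polytope}

Define affine functions on $\R^6$ by
\begin{align*}
\ell(\sa_1)&=60-\xi_{12}-\xi_{13}-\xi_{14},& \ell(\scc_{12})&=60-\xi_{13}-\xi_{14},\\
\ell(\sbb_{12})&=\xi_{12},& \ell(\spp_{12})&=120-\xi_{13}-\xi_{14}-\xi_{23}-\xi_{24},\\
\ell(\sh_{12})&=60-\xi_{12}-\xi_{34},& \ell(\sq_{12})&=60-\xi_{12}.
\end{align*}
They satisfy
\begin{equation}\label{eq-linear}
\begin{split}
\ell(\scc_{12})&=\ell(\sa_1)+\ell(\sbb_{12}),\\
\ell(\spp_{12})&=\ell(\sa_1)+2\ell(\sbb_{12})+\ell(\sa_2)=\ell(\sh_{13})+\ell(\sh_{14}),\\
\ell(\sq_{12})&=\ell(\sbb_{13})+\ell(\sa_1)+\ell(\sbb_{14})=\ell(\sh_{12})+\ell(\sbb_{34}).
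\end{split}
\end{equation}
The polytope $\Pi$ is given by $\ell\ge0$ for the types $\sa,\sbb,\sh$, by $\ell\ge1$ for type $\scc$, and by $\ell\ge5$ for the types $\spp,\sq$.

Regard the ball of radius $60$ as the Klein model of $H^6$. Then the $13$ inequalities of types $\sa,\sbb,\sh$ define the Coxeter polytope mentioned in the introduction, in which the walls of adjacent nodes meet at angle $\pi/4$. Its cusps are the following nine points. The point $\kappa(\sq_{12})$ has $\xi_{12}=60$ and all other coordinates $0$. The point $\kappa(\spp_{12})$ has $\xi_{12}=\xi_{34}=0$ and all other coordinates $30$. By inspection,
\begin{equation}\label{eq-cusp}
\ell(\Xi)\ge30\text{ at }\kappa(\Theta)\text{ whenever }\Xi\nsim\Theta .
\end{equation}

\begin{theorem}\label{thm-nerve}
The polytope $\Pi$ is simple, and its dual simplicial complex is $\Delta$.
\end{theorem}

\begin{proof}
We first show that if $\Xi\nsim\Theta$, then their two inequalities cannot both be equalities at a point $\xi\in\Pi$. Suppose that they are.

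Assume first that neither $\Xi$ nor $\Theta$ has type $\spp$ or $\sq$. If they are adjacent nodes, then \eqref{eq-linear} makes some $\ell(\scc)$ vanish. If both have type $\sh$, then some $\ell(\spp)$ vanishes. If $\Theta=\sh_{12}$ and $\Xi$ has another type, then $\Xi$ contains $x_{12}$ or $x_{34}$, so some $\ell(\sq)$ is at most $1$. In the remaining case the union of the two diagrams is connected and has at least three nodes, and the values of $\ell$ on its nodes sum to at most $2$. It contains a three-node path, so \eqref{eq-linear} shows that some $\ell(\spp)$ or $\ell(\sq)$ is at most $4$. Each of these conclusions contradicts $\xi\in\Pi$.

Now assume that $\Theta$ has type $\spp$ or $\sq$, so that $\ell(\Theta)=5$. We claim that each coordinate of $\xi$ differs from that of $\kappa(\Theta)$ by at most $5$. For $\sq_{12}$ this is immediate from \eqref{eq-linear}. For $\spp_{12}$, it follows from \eqref{eq-linear} that $\xi_{12}$, $\ell(\scc_{12})$, $\ell(\scc_{34})$ and $\ell(\sh_{14})$ lie in $[0,5]$, and we have
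\[
2\xi_{13}=60-\ell(\scc_{12})-\ell(\scc_{34})+\ell(\sh_{14}).
\]
Symmetry treats the other coordinates. Each $\ell$ involves at most four coordinates, with coefficients $\pm1$. So \eqref{eq-cusp} gives $\ell(\Xi)\ge10$ at $\xi$, again a contradiction.

Thus the inequalities that are tight at any point of $\Pi$ form a simplex of $\Delta$, and there are at most six of them. Since $\Pi$ is bounded and has $(10,\dots,10)$ in its interior, it is a simple $6$-polytope. Its dual complex $N$ is a $5$-sphere contained in $\Delta$.

Suppose $\Theta$ is a vertex of $N$ and is not a node. Its link in $N$ is a $4$-sphere inside its link in $\Delta$, which is a $4$-sphere by lemma~\ref{lem-links}. Hence the two links are equal. The point of $\Pi$ with $\xi_{12}=55$ and all other coordinates $0$ shows that $\sq_{12}\in N$. The link of $\sq_{12}$ contains $\scc_{13}$ and $\sh_{12}$, and that of $\sh_{12}$ contains $\spp_{13}$. By symmetry, $N$ contains every simplex of $\Delta$ that does not consist of nodes. It also contains $\sigma_0$, which corresponds to the origin. So $N=\Delta$ by lemma~\ref{lem-links}.
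\end{proof}

\begin{remark}
In \cite{EGPSY} the problem is posed as that of finding a $6\times34$ matrix whose columns span a simplicial polytope with boundary $\Delta$. Polarizing $\Pi$ about $(10,\dots,10)$ gives one. Its columns are the gradients of the $-\ell(\Theta)$, divided by $30,10,39,75,45,40$ for the types $\sa,\sbb,\scc,\spp,\sq,\sh$ respectively.
\end{remark}

\section{Cross-ratios}
\label{sec-cross}

The aim of this section is to find a basis of $M$ adapted to $V$, and the equations that it satisfies. The basis consists of Sekiguchi's $D_4$ cross-ratios; compare \cite{HKT}.

\subsection{A basis of units}
Let $\alpha_1,\dots,\alpha_4$ be orthogonal roots whose half-sum is a root. Consider the eight roots $\frac12(\alpha_1\pm\alpha_2\pm\alpha_3\pm\alpha_4)$. Let $F_+$ be the product of the four with evenly many minus signs, and $F_-$ the product of the other four. Expanding gives $F_+-F_-=\alpha_1\alpha_2\alpha_3\alpha_4$. The three quadruples of roots have the same sum of squares, so
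\begin{equation}\label{eq-cross}
u=F_+/F_-\quad\text{and}\quad 1-u=-\alpha_1\alpha_2\alpha_3\alpha_4/F_-
\end{equation}
are units on $Y$. Table~\ref{tab-cross} defines in this way a unit $e$ and a unit $u_\Theta$ for each $\Theta\in V$. We write $a_i$ for $u_{\sa_i}$, and so on. (For each $\Theta$ we fix one way of writing its subscripts.)

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\begin{tabular}{clll}
$u$&$\alpha_1,\dots,\alpha_4$&$\pm F_+$&$\pm F_-$\\ \hline
$e$&$v_1,v_2,v_3,v_4$&$y\,s_{12}s_{13}s_{14}$&$v_1^*v_2^*v_3^*v_4^*$\\
$a_1$&$y,x_{12},x_{13},x_{14}$&$v_1\,v_1^{23}v_1^{24}v_1^{34}$&$v_1^2v_1^3v_1^4v_1^*$\\
$b_{12}$&$v_1,-v_2,d_{13}^4,d_{14}^3$&$x_{12}\,d_{12}v_3^*v_4^*$&$v_1^2v_2^1s_{13}s_{14}$\\
$c_{12}$&$v_2,v_2^{34},x_{13},x_{14}$&$v_1^2\,v_1^*d_{12}^3d_{12}^4$&$v_1^{23}v_1^{24}s_{12}d_{12}$\\
$q_{12}$&$v_3,v_4,x_{12},d_{21}$&$v_1^{34}\,v_2^{34}s_{13}s_{14}$&$v_1^*v_2^*d_{13}^4d_{14}^3$\\
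$p_{12}$&$x_{13},x_{14},x_{23},x_{24}$&$d_{12}\,d_{34}s_{12}o_{12}$&$d_{12}^3d_{12}^4d_{21}^3d_{21}^4$\\
$h_{12}$&$x_{12},d_{21},x_{34},d_{34}$&$d_{13}^4\,d_{14}^3d_{31}^2d_{41}^2$&$s_{13}s_{14}o_{13}o_{14}$\\ \hline
\end{tabular}
\medskip
\caption{The $35$ cross-ratios. Superscripts on roots are labels, not exponents.}
\label{tab-cross}
\end{table}

Put $m_\Theta=1$ for the types $\sa,\sbb,\scc$, put $m_\Theta=2$ for $\spp,\sq$, and put $m_\Theta=4$ for $\sh$.

\begin{lemma}\label{lem-basis}
The units $e$ and $u_\Theta$ form a basis of $M$. For $\Theta\in V$ we have $\ord_\Theta=\psi_\Theta/m_\Theta$. This function equals $1$ on $u_\Theta$ and $0$ on the other members of the basis.
\end{lemma}

\begin{proof}
Consider the first factor listed in the numerator of one of our units. It occurs in no other unit of the same row of table~\ref{tab-cross}, and in no unit of a lower row. So the $35\times63$ matrix of exponents has a unitriangular $35\times35$ submatrix. The units therefore span a saturated sublattice of $\Z^{63}$ of rank $35$, which must be $M$.

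Table~\ref{tab-membership} shows that $\psi_\Theta$ equals $m_\Theta$ on $u_\Theta$ and vanishes on the other $34$ units. For example, the factors of the numerator of $b_{12}$ lie once in each of $\sbb_{12}$, $\scc_{12}$, $\scc_{21}$, $\sq_{13}$, $\sq_{14}$, $\sq_{23}$, $\sq_{24}$, and twice in each of $\spp_{12}$, $\sh_{13}$, $\sh_{14}$. The count for the denominator is the same, except that $\sbb_{12}$ is absent. Thus $\psi_\Theta/m_\Theta$ is primitive, and the lemma follows.
\end{proof}

Let $U\subset\Ybar$ be the complement of the divisors $D_\Xi$ with $\Xi\notin V$. By the lemma, $e$ is a unit on $U$, and $u_\Theta$ is a regular function on $U$ with divisor $D_\Theta\cap U$.

\subsection{The equations}

\begin{theorem}\label{thm-equations}
The following equations hold on $U$:
\begin{align*}
1-a_1&=e\cdot b_{12}b_{13}b_{14}\,c_{21}c_{31}c_{41}\,q_{23}q_{24}q_{34},\\
1-b_{12}&=a_1a_2\,c_{13}c_{14}c_{23}c_{24}\,p_{13}p_{14}\,q_{12}\,h_{12},\\
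1-c_{12}&=a_2\,b_{13}b_{14}\,c_{13}c_{14}c_{21}c_{23}c_{24}c_{31}c_{41}\,p_{13}p_{14}\,q_{12}^2q_{23}q_{24}q_{34}\,h_{12},\\
1-p_{12}&=b_{13}b_{14}b_{23}b_{24}\,c_{13}c_{14}c_{23}c_{24}c_{31}c_{32}c_{41}c_{42}\\
&\qquad\cdot p_{13}p_{14}\,q_{12}^2q_{34}^2q_{13}q_{14}q_{23}q_{24}\,h_{12},\\
1-q_{12}&=a_3a_4\,b_{12}\,c_{12}c_{21}c_{31}c_{32}c_{34}c_{41}c_{42}c_{43}\\
&\qquad\cdot p_{12}^2p_{13}p_{14}\,q_{13}q_{14}q_{23}q_{24}q_{34}\,h_{13}h_{14},\\
1-h_{12}&=b_{12}b_{34}\,c_{12}c_{21}c_{34}c_{43}\,p_{12}^2\,q_{13}q_{14}q_{23}q_{24}\,h_{13}h_{14}.
\end{align*}
Moreover $e=1+\mu$, where
\[
\mu=\prod a_i\ \prod c_{ij}\ \prod p_{ij}^2\ \prod q_{ij}\ \prod h_{ij}
\]
and the products run over the members of $V$ of each type. The $u_\Xi$ occurring in the expression for $1-u_\Theta$ are exactly those with $\Xi\nsim\Theta$.
\end{theorem}

\begin{proof}
Let $u$ be one of the $35$ units. By \eqref{eq-cross} and lemma~\ref{lem-basis}, $1-u$ is a monomial in the basis, up to sign. The exponent of $u_\Xi$ is the number of $\alpha_i$ lying in $\Xi$, minus the number of factors of $F_-$ lying in $\Xi$, divided by $m_\Xi$. The exponent of $e$ is the exponent of $y$ in $1-u$, because $y$ occurs in no $u_\Theta$. Reading these numbers from tables~\ref{tab-membership} and~\ref{tab-cross} gives the six displayed equations up to sign, and gives $1-e=\pm\mu$. The last assertion is a comparison with table~\ref{tab-subsystems}.

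It remains to find the signs. On $D_\Theta\cap U$ we have $u_\Theta=0$. We also have $u_\Xi=1$ there for all $\Xi\nsim\Theta$, since $u_\Theta$ divides $1-u_\Xi$. If $\Theta$ has type $\sa$, then $e=1$ there as well. Restricting the equation for $1-u_\Theta$ to $D_\Theta\cap U$ shows that its sign is $+$. Finally, on $S_{\sigma_0}$ all the $b_{ij}$ vanish, so all the other $u_\Theta$ equal $1$ and $\mu=1$. Since $e$ does not vanish on $U$, the equation $1-e=\mu$ is impossible. So $1-e=-\mu$.
\end{proof}

If $\sigma$ is a maximal simplex of $\Delta$, then it has six members by theorem~\ref{thm-nerve}, and the equations determine all $35$ coordinates on $S_\sigma$. So $S_\sigma$ is a single real point, at which the $u_\Theta$ take the values of the corresponding corner. At this point $e=2$ if $\sigma=\sigma_0$, and $e=1$ otherwise.

\section{The faces of the real component}
\label{sec-faces}

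Define
\[
P=\{x\in U(\R):\ u_\Theta(x)\ge0\text{ for all }\Theta\in V\},\qquad P_\sigma=P\cap S_\sigma .
\]
The $u_\Theta$ that vanish at a point of $U$ belong to a system of local coordinates. So $P$ is a manifold with corners, whose interior is $P_\emptyset$. It contains the points $S_\sigma$ for $\sigma$ maximal, so $P_\sigma$ is nonempty for every $\sigma\in\Delta$. We will show that $P$ is compact, that each $P_\sigma$ is contractible, and that $P_\emptyset=R$.

\subsection{Compactness}

\begin{lemma}\label{lem-compact}
$P$ is compact.
\end{lemma}

\begin{proof}
Theorem~\ref{thm-equations} shows that $0\le u_\Theta\le1$ and $1\le e\le2$ on $P$. Let $x\in\Ybar(\R)$ lie in the closure of $P$, and on a boundary divisor $D_\Xi$. We must show that $\Xi\in V$.

Near $x$ the boundary divides $\Ybar(\R)$ into orthants, on each of which every real unit has constant sign. So $P_\emptyset$ contains one of these orthants. The $u_\Theta$ and $e^{\pm1}$ are bounded on it. Hence $n_\Theta:=\ord_\Xi u_\Theta\ge0$ and $\ord_\Xi e=0$. By lemma~\ref{lem-basis}, $\ord_\Xi=\sum n_\Theta\ord_\Theta$ on $M$.

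If $n_\Theta>0$, then $\ord_\Xi(1-u_\Theta)=0$, so $n_{\Theta'}=0$ for all $\Theta'\nsim\Theta$. Thus the $\Theta$ with $n_\Theta>0$ form a simplex of $\Delta$, and the ray of $\Xi$ lies in the cone of this simplex. A ray of a fan that lies in a cone of the fan is an edge of that cone. So $\Xi\in V$.
\end{proof}

\subsection{Associahedral faces}
We use the standard description of $M_{0,n}$ by dihedral coordinates \cite{Br,AHL}. The solutions in the torus of the perfect $u$-equations of $K_n$ form a copy of $M_{0,n}$. The positive solutions form one component of $M_{0,n}(\R)$, which is an open cell.

\begin{lemma}\label{lem-assoc}
Suppose $\sigma\in\Delta$ has a member that is not a node. Then $S_\sigma$ is a product of spaces $M_{0,n}$, and $P_\sigma$ is an open cell.
\end{lemma}

\begin{proof}
On $S_\sigma$ we have $\mu=0$, so $e=1$. Also $u_\Xi=1$ if $\Xi$ is incompatible with a member of $\sigma$. Therefore the $u_\Xi$ with $\Xi$ in the link of $\sigma$ embed $S_\sigma$ as a closed subvariety of a torus.

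The exponents $2$ in the six equations of theorem~\ref{thm-equations} arise from the pairs $\{\scc_{12},\sq_{12}\}$, $\{\spp_{12},\sq_{12}\}$ and $\{\spp_{12},\sh_{12}\}$. None of these pairs lies in a link described in lemma~\ref{lem-links}. So the remaining $u_\Xi$ satisfy the perfect $u$-equations of the link of $\sigma$. This link is a join of complexes $K_n$, with $\sum(n-3)=6-|\sigma|$. Thus $S_\sigma$ is closed in the irreducible variety $\prod M_{0,n}$ and has the same dimension. So the two are equal, and $P_\sigma$ is the product of the positive parts.
\end{proof}

\subsection{Nodal faces}
In this subsection $\sigma$ is a set of mutually orthogonal nodes, possibly empty. Each node is a root $\pm[ijk]$. Up to sign, the corresponding minors of \eqref{eq-matrix} are
\[
v_j\leftrightarrow z_j,\qquad x_{j4}\leftrightarrow f_j,\qquad x_{j-1,j}\leftrightarrow1-z_j,\qquad v_4\leftrightarrow\delta,
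\]
where $j$ and $j-1$ are taken in $\{1,2,3\}$ modulo $3$. We call these ten polynomials the \emph{node functions}. Let $Z_\sigma$ be the open set of $(z,r)\in\C^6$ on which all the conic determinants, and all the minors other than those of $\sigma$, are nonzero.

\begin{lemma}\label{lem-chart}
The inclusion $Y\subset\C^6$ extends to an isomorphism from $\bigcup_{\sigma'\subseteq\sigma}S_{\sigma'}$ to $Z_\sigma$. It identifies $S_\sigma$ with the common zero set in $Z_\sigma$ of the node functions of $\sigma$. Every component of $S_\sigma$ is rational.
\end{lemma}

\begin{proof}
Up to a constant, a unit on $Y$ is a Laurent monomial in the minors and conic determinants. The root $[ijk]$ divides the pullback of the minor with columns $i,j,k$ exactly once, and divides the pullback of no other minor or conic determinant. So the order of a unit along the zero set of a node function is the value of $\psi$ for that node.

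By theorem~\ref{thm-HKT}, the union in the statement is affine, and its coordinate ring is generated by the units on $Y$ with $\psi_\Theta\ge0$ for all $\Theta\in\sigma$. By the previous paragraph these are the units that are regular on $Z_\sigma$. They include the $z_j$, the $r_j$ and the inverses of the polynomials defining $Z_\sigma$. So they generate the coordinate ring of $Z_\sigma$ as well. This proves the first two assertions.

If $v_4\notin\sigma$, then $S_\sigma$ is given by setting some $z_j$ equal to $0$ and imposing binomial equations on the other coordinates, which are nonzero. So each component is open in a coset of a torus. If $v_4\in\sigma$, then the other equations have the form $z_j=0$ or $z_j=1$. The equation $\delta=0$ is linear in $r_1$, with leading coefficient $-f_2\ne0$, so we can solve for $r_1$.
\end{proof}

Let $R_\sigma\subset\R^6$ be the set where the $r_j$ are positive, the node functions of $\sigma$ vanish, and the other node functions are positive. Thus $R_\emptyset=R$.

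\begin{lemma}\label{lem-contractible}
$R_\sigma$ is contractible.
\end{lemma}

\begin{proof}
Put $t_j=z_j/(r_jr_{j+1})$ and $\lambda=r_1r_2r_3$. Then $z_j=\lambda t_j/r_{j-1}$ and $\delta=\lambda g$, where
\[
g(t,\lambda)=\lambda^{-1}+\lambda t_1t_2t_3+t_1+t_2+t_3-1 .
\]
The conditions on $z_j$ and $f_j$ say that $t$ lies in a certain open face $T$ of the cube $[0,1]^3$. Let $J$ be the set of $j$ with $x_{j-1,j}\in\sigma$. Since $\sigma$ contains no adjacent nodes, $t_j>0$ on $T$ for $j\in J$.

We will twice use the following fact. An open subset of a trivial affine bundle over a manifold, whose fibers are nonempty and convex, is homotopy equivalent to the base.

Fix $(t,\lambda)$. The conditions on the $1-z_j$ say that $r_{j-1}=\lambda t_j$ for $j\in J$ and $r_{j-1}>\lambda t_j$ for $j\notin J$. Together with $r_1r_2r_3=\lambda$, they define a convex set in the coordinates $\log r_j$. If $|J|<3$, it is nonempty just if $\lambda^2t_1t_2t_3<1$. If $|J|=3$, it is a point when $\lambda^2t_1t_2t_3=1$ and is empty otherwise. So $R_\sigma$ is homotopy equivalent to its image $B$ in $(t,\lambda)$-space.

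As $\lambda$ increases from $0$ to $(t_1t_2t_3)^{-1/2}\in(0,\infty]$, the function $g$ decreases strictly from $+\infty$ to
\[
G(t)=2\sqrt{t_1t_2t_3}+t_1+t_2+t_3-1 .
\]
If $|J|<3$ and $v_4\notin\sigma$, then the fibers of $B\to T$ are nonempty open intervals, so $B$ is contractible. In the other cases $B$ projects homeomorphically to a subset of $T$:
\[
\begin{array}{ll}
\{G<0\}&\text{if }|J|<3\text{ and }v_4\in\sigma,\\
\{G=0\}&\text{if }|J|=3\text{ and }v_4\in\sigma,\\
\{G>0\}&\text{if }|J|=3\text{ and }v_4\notin\sigma .
\end{array}
\]
Some $t_j$ can be $1$ on $T$ only in the third case, and then $G>0$ on all of $T$. If $T=\{0\}$, then we are in the first case and $B$ is a point. Otherwise $T$ is a union of open segments issuing from the origin, parameterized by an open simplex. Along each segment $G$ increases strictly from $-1$ to a nonnegative value, and this value is positive if $|J|=3$. So $B$ is an open simplex, or the product of one with an open interval.
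\end{proof}

\begin{lemma}\label{lem-equal}
$P_\sigma=R_\sigma$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-basis}, every real unit on $Y$ has constant sign on $P_\emptyset$. At the point $S_{\sigma_0}$ we have $z_j=1$ and $r_jr_{j+1}=1$ for all $j$. The solution $r=(-1,-1,-1)$ makes two columns of \eqref{eq-matrix} equal, so it does not lie in $Z_{\sigma_0}$. Hence $r=(1,1,1)$ and $\delta=4$ there. It follows that $z_j$, $r_j$ and $\delta$ are positive on $P_\emptyset$. On the nonempty face $P_{\{\sa_j\}}$ we have $z_j=0$, so $1-z_j$ and $f_j$ are positive on it, and hence on $P_\emptyset$. By continuity, $P_\sigma\subseteq R_\sigma$.

Next we check that $R_\sigma\subseteq Z_\sigma$. Up to sign and cyclic permutation, the nonconstant minors other than the node functions are
\[
r_1,\quad 1+r_1,\quad z_1+r_1,\quad 1+r_1z_2,\quad r_2+z_1z_2,\quad 1+r_1z_2+r_2+z_1z_2+f_1 .
\]
Likewise the conic determinants, which omit the seventh, fourth and third points respectively, are
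\begin{gather*}
r_1r_2(1-z_2)+z_1(r_1r_2z_2+r_1z_2+r_2+z_2),\\
r_1r_2r_3(1+z_1z_2z_3)+r_1r_2z_2z_3+r_1r_3z_1z_2+z_1z_3f_2,\\
(z_3+r_3)(1+r_1z_2)(1+r_2)(r_1+z_1z_3)+(1-z_2)(1-z_3)f_1f_3 .
\end{gather*}
All of these are positive on $R_\sigma$. For the first conic determinant this uses the fact that $z_1$ and $1-z_2$ belong to adjacent nodes, and so do not both vanish.

Thus $R_\sigma$ is a connected subset of $S_\sigma(\R)$. It contains $P_\sigma$, which is a nonempty union of components of $S_\sigma(\R)$. So the two sets are equal.
\end{proof}

\subsection{The homeomorphism}

\begin{proof}[Proof of theorem~\ref{thm-polytope}]
Taking $\sigma=\emptyset$ in lemma~\ref{lem-equal} shows that $R$ is a component of $Y(\R)$, and then $\overline R=P$ by lemma~\ref{lem-compact}. The closed faces of $P$ are compact manifolds with corners. They are contractible by lemmas~\ref{lem-assoc}, \ref{lem-contractible} and~\ref{lem-equal}. By theorem~\ref{thm-nerve} they form the same poset as the faces of $\Pi$.

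We build the homeomorphism by induction on the dimension of a face, as in \cite{Da}. The boundary of a face has already been identified with the boundary sphere of the corresponding face of $\Pi$. By the topological Poincar\'e conjecture, a compact contractible manifold whose boundary is a sphere is a ball. So the identification extends over the face by coning.
\end{proof}

\section{The canonical form}
\label{sec-form}

Let $X$ be a smooth irreducible projective variety of dimension $n$ over $\R$, and let $K\subset X(\R)$ be a closed oriented semialgebraic set of dimension $n$. An oriented point is a \emph{positive geometry}, with canonical form $\pm1$. For $n>0$, the pair $(X,K)$ is a positive geometry if two conditions hold \cite{ABL}. First, each component $E$ of the Zariski closure of $\partial K$, together with the $(n-1)$-dimensional part of $\partial K$ lying on it, is a positive geometry. Second, there is a unique nonzero rational $n$-form on $X$ that has simple poles along the $E$, has no other poles, and has their canonical forms as its residues. This is the canonical form of $(X,K)$.

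\subsection{Forms dual to chains}
A top-degree form on a smooth variety $X_0$ is \emph{logarithmic} if it is regular on $X_0$ and has at most simple poles on a normal crossing compactification. This does not depend on the compactification, and it is preserved by restriction to open subsets. We use Deligne's theorem that a nonzero logarithmic form has nonzero cohomology class \cite[\S3.2]{De}.

Say that a rational $n$-form $\omega$ is \emph{dual} to $K$ if there is a dense Zariski open set $X_0$, missing $\partial K$, with the following properties. The form $\omega$ is logarithmic on $X_0$, and the class of $(2\pi i)^{-n}\omega$ in $H^n(X_0;\C)$ is Poincar\'e dual to the locally finite cycle $K\cap X_0$. We fix signs so that $d\log w_1\wedge\dots\wedge d\log w_n$ is dual to the positive orthant of $(\C^*)^n$. Since $X_0$ may always be shrunk, duality is additive and is invariant under real birational maps. This is the point of view of \cite{BD}.

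\begin{lemma}\label{lem-residue}
Suppose $\omega$ is dual to $K$, and $E\subset X$ is a prime divisor. Then $\omega$ has at most a simple pole along $E$. If the part of $\partial K$ on $E$ has dimension less than $n-1$, then there is no pole. Otherwise the residue is dual to that part of $\partial K$.
\end{lemma}

\begin{proof}
Shrink $X_0$ so that it misses $E$. Choose a normal crossing compactification of $X_0$ that agrees with $X$ near the generic point of $E$. Then the pole along $E$ is at most simple. The residue is logarithmic on a smooth dense open set $E_0\subset E$ for which $X_0\cup E_0$ is open. Under Poincar\'e duality, the residue map $H^n(X_0)\to H^{n-1}(E_0)$ becomes the boundary map of locally finite homology. This gives the last assertion. In the other case we may take $E_0$ to miss $\partial K$. Then the residue has zero class, so it vanishes by Deligne's theorem.
\end{proof}

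\subsection{The computation}

\begin{lemma}\label{lem-dual}
The form $\Omega$ of theorem~\ref{thm-positive} is dual to $R$.
\end{lemma}

\begin{proof}
Orient $\R^6$ by $\nu=\bigwedge dz_j\wedge dr_j$. Let $R^0$ be defined by the same inequalities as $R$, but with $\delta>0$ omitted. Let $R^-$ be the part of $R^0$ where $\delta<0$. Away from a hypersurface, $R=R^0-R^-$.

We have
\[
\delta=1+z_1z_2z_3+z_1r_3+z_3r_2-r_1f_2 .
\]
By this formula and its cyclic permutations, the inequalities $f_j>0$ are redundant in the definition of $R^-$. The formula also shows that the functions $z_j/(1-z_j)$, $r_2$, $f_2$ and $-\delta$ are birational coordinates which map $R^-$ onto the positive orthant. The wedge product of their logarithmic differentials, with the sign that makes it positive on $R^-$, is
\[
\Omega^-=-\frac{\nu}{\delta\prod z_j(1-z_j)} .
\]
So $\Omega^-$ is dual to $R^-$.

In the coordinates $\log z_j,\log r_j$, the set $R^0$ is the rational simplicial cone on which the characters $z_j$ and $t_j=z_j/(r_jr_{j+1})$ are less than $1$. Subdivide it into unimodular cones. Each of these has the form $\{0<w_i<1\}$ for a basis $w_1,\dots,w_6$ of the characters. It is dual to $\pm\bigwedge dw_i/(w_i(1-w_i))$, which is $\nu/\prod z_jr_j$ times the generating function of the lattice points in its dual cone.

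These generating functions sum to that of the dual cone of $R^0$. Indeed, passing to dual cones preserves linear relations among indicator functions, and the duals of the lower-dimensional cones contain lines and so contribute zero \cite[chapters IV and VIII]{Ba}. The dual cone of $R^0$ is spanned by the $z_j$ and $t_j$. They generate a subgroup of index $2$ in the characters, and the nonzero lattice point in their fundamental parallelepiped is $z_1z_2z_3/(r_1r_2r_3)$. Hence $R^0$ is dual to
\[
\Omega^0=\frac{1+z_1z_2z_3/(r_1r_2r_3)}{\prod(1-z_j)(1-t_j)}\cdot\frac{\nu}{\prod z_jr_j}
=\frac{r_1r_2r_3+z_1z_2z_3}{f_1f_2f_3}\cdot\frac{\nu}{\prod z_j(1-z_j)} .
\]
Finally, $\Omega=\Omega^0-\Omega^-$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-positive}]
For $\sigma\in\Delta$, let $X_\sigma$ be the Zariski closure of the connected set $P_\sigma$. It is a component of $\bigcap_{\Theta\in\sigma}D_\Theta$, so it is smooth and projective. It is rational by lemmas~\ref{lem-assoc} and~\ref{lem-chart}. The boundary components of $(X_\sigma,\overline{P_\sigma})$ are the pairs $(X_{\sigma'},\overline{P_{\sigma'}})$, where $\sigma'\in\Delta$ is obtained by adding one member to $\sigma$.

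Start from lemma~\ref{lem-dual} and apply lemma~\ref{lem-residue} repeatedly. We obtain a form $\Omega_\sigma$ on each $X_\sigma$, dual to $P_\sigma$. Its only poles are simple poles along the $X_{\sigma'}$, and its residues are the $\Omega_{\sigma'}$, taken with the boundary orientations. At a vertex, $\Omega_\sigma=\pm1$. Every face has a vertex, so no $\Omega_\sigma$ vanishes.

Two forms with these poles and residues differ by a holomorphic form of top degree. A rational variety of positive dimension has no such form other than $0$. So $\Omega_\sigma$ is unique, and the theorem follows by induction on the dimension of the face.
\end{proof}

\section{Binary geometry}
\label{sec-binary}

The obstruction to \eqref{eq-perfect} comes from a single $2$-face of $\Pi$. The link of $\{\sa_1,\sa_2,\sa_3,\sa_4\}$ in $\Delta$ is the hexagon
\[
\spp_{12},\ \sh_{13},\ \spp_{14},\ \sh_{12},\ \spp_{13},\ \sh_{14}.
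\]

\begin{proof}[Proof of theorem~\ref{thm-binary}]
Let $Z\subset\C^{34}$ be the solution set of \eqref{eq-perfect}. We name the variables as in section~\ref{sec-cross}. Consider the corner of a maximal simplex $\sigma$. For $\Theta\notin\sigma$, the product in the equation for $u_\Theta$ is divisible by some $u_\Xi$ with $\Xi\in\sigma$. By the implicit function theorem, these $28$ equations define a smooth $6$-dimensional germ, on which the $u_\Xi$ with $\Xi\in\sigma$ are coordinates. So either $Z$ equals this germ near the corner, or it has dimension at most $5$ there.

Suppose a $6$-dimensional component $Z'$ of $Z$ contains some corner. Then $Z'=Z$ near that corner. Two corners that are adjacent in $\Pi$ lie on a line contained in $Z$: the two variables in which they differ have sum $1$ on it, and the others are constant. So $Z'$ contains the adjacent corners too. Since the graph of $\Pi$ is connected, $Z'$ contains every corner.

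Now take $\sigma=\{\sa_1,\sa_2,\sa_3,\sa_4,\spp_{12},\sh_{13}\}$ and set all $a_i=0$. Then $s=p_{12}$ and $t=h_{13}$ are independent coordinates on what remains of $Z'$ near the corner. The $b$'s, $c$'s and $q$'s equal $1$, and four of the other equations read
\begin{align*}
p_{13}&=1-st\,p_{14},& h_{12}&=1-st\,h_{14},\\
p_{14}&=1-s\,p_{13}h_{14},& h_{14}&=1-t\,p_{14}h_{12}.
\end{align*}
Modulo terms of degree $3$ they give
\[
p_{13}=h_{12}=1-st,\qquad p_{14}=1-s+st .
\]
But then the equation $s+p_{13}p_{14}h_{12}=1$ says that $st$ vanishes modulo terms of degree $3$. This is a contradiction.
\end{proof}

On the hexagon the failure is repaired by the factor $p_{12}^2$ in the equation for $h_{12}$ in theorem~\ref{thm-equations}. On the whole moduli space, no choice of exponents is enough.

\begin{theorem}\label{thm-no-monomial}
There are no units $u'_\Theta$ on $Y$, for $\Theta\in V$, with the following two properties. The divisor of $u'_\Theta$ on $U$ is $D_\Theta\cap U$, and $1-u'_\Theta$ is a product of positive powers of all the $u'_\Xi$ with $\Xi\nsim\Theta$.
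\end{theorem}

\begin{proof}
By lemma~\ref{lem-basis}, $u'_\Theta=\gamma_\Theta u_\Theta e^{k_\Theta}$ for some constant $\gamma_\Theta$ and integer $k_\Theta$. Both $u_\Theta$ and $u'_\Theta$ equal $1$ at every vertex of $P$ that is not on $D_\Theta$. Every $\Theta$ is incompatible with something of type $\sa$ or $\scc$, so $e=1$ at one such vertex. Hence $\gamma_\Theta=1$. If $\Theta$ does not have type $\sbb$, then the vertex $S_{\sigma_0}$, where $e=2$, shows that $k_\Theta=0$.

Thus $q'_{12}=q_{12}$ and $a'_1=a_1$. Comparing orders of vanishing shows that the monomials for $1-q'_{12}$ and $1-a'_1$ have the exponents given in theorem~\ref{thm-equations}. The first of them involves just one variable of type $\sbb$, so $k_\Theta=0$ for that type too. The second then gives $e=1$ on $Y$, which is false.
\end{proof}

\end{document}
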